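\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{{\cal O}}
\newcommand{\bi}{{\bf i}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\title{Central charges, black-hole entropy and attractor stability\\
of homogeneous supergravities in $D=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A moduli-independent U-invariant $I$ is constructed from the central and
matter charges of every homogeneous $N=2$ supergravity $L(q,P,\dot P)$ in
$D=4$, symmetric or not. We prove that $\pi\sqrt{|I|}$ is the entropy at every
critical point of the black-hole potential, BPS or not. We also find all the
charges that support a critical point, and decide the stability of each such
point. In the non-symmetric theories $I$ has a pole, and for two open families
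of non-BPS charges no critical point is a local minimum. All other critical
points are global minima.
\end{abstract}

\section{Introduction}

At the horizon of a static extremal black hole the scalar fields sit at a
critical point of a potential $V$ determined by the electric and magnetic
charges. The entropy is $\pi$ times the critical value \cite{fks,fgk}, and the
attractor is stable when the critical point is a minimum \cite{gijt}.

For $N>2$ the entropy can be found without solving for the scalars. Extending
the $E_7$ formula of \cite{kk}, Andrianopoli, D'Auria and Ferrara combined the
central and matter charges into an invariant which is constant on the moduli
space and gives the entropy at the BPS attractor \cite{adf}. The non-BPS
branches, their charge orbits and their flat directions are now known for the
extended supergravities with a symmetric scalar manifold
\cite{bfgm,adft,fm,cfmz}. In these theories the U-duality group is reductive
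and the invariant is a polynomial. Every critical point is a global minimum, as
in the theorem of Kempf and Ness \cite{kn}.

Most homogeneous supergravities are not symmetric. The non-symmetric ones are
$N=2$ theories of the series $L(q,P,\dot P)$ of de Wit and Van Proeyen
\cite{dwvp,dwvvp}, which includes the effective theory of D3 and D7 branes on
$K3\times T^2/\mathbb Z_2$. Their U-duality group is not reductive, and the
usual quartic combination of central charges depends on the moduli
\cite{cfmz,fmy}.

The BPS entropy of these theories is known. Starting from the equations of
\cite{shm}, van Geemen, Marrani and Russo computed it for infinitely many
models \cite{vgmr}. Alekseevsky, Marrani and Spiro then obtained it for all of
them, as the square root of a rational invariant written in special coordinates
\cite{ams}.

Less is known on the non-BPS side. D'Auria, Ferrara and Trigiante proved the
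sum rule $V=4|Z|^2$ at non-BPS critical points with $Z\neq0$, and found many
branches with $Z=0$ \cite{dft}. They did not express the entropy through the
charges, and left stability open. For general cubic prepotentials particular
non-BPS solutions are known \cite{tt}, and the stability of the D0--D4 and
D0--D6 solutions was studied in \cite{ntt}.

Here we extend the construction of \cite{adf} to the whole series and to all
branches. We obtain the invariant in terms of central and matter charges, and
show that it gives the entropy at every critical point. We then determine
exactly which charges admit a critical point, and which critical points are
minima. On the BPS branch the formula is a covariant form of that of
\cite{ams}. The results on the non-BPS branches of the non-symmetric theories
are, to our knowledge, new, apart from the particular cases just mentioned.

\section{Spinor charges, rational U-invariant and entropy}

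We consider static, spherically symmetric extremal black holes of the ungauged
two-derivative theory, with real charges. The potential is \cite{fgk}
\begin{equation}
V=|Z|^2+|u|^2 ,
\end{equation}
where $Z$ is the central charge and $u$ is the vector of matter charges $D_aZ$
in an orthonormal frame.

\paragraph{The models.}
We write $L(q,k,\dot k)$ for the models, keeping the letter $P$ for a charge.
Each is defined by $q+1\ge0$ real symmetric $r\times r$ matrices with
$\{\gamma_a,\gamma_b\}=2\delta_{ab}$, where $k,\dot k$ count the irreducible
blocks. The prepotential is
\begin{equation}
F=\tfrac12\sigma\left[(h^0)^2-h^ah^a\right]
+\sqrt2\,\chi^T(h^0-h^a\gamma_a)\chi .
\label{prep}
\end{equation}
The other members of the classification \cite{dwvp,dwvvp}, the minimal
couplings and the $t^3$ model, are symmetric and are treated in
\cite{bfgm,fm}.

Put $m=q+2$, $\Gamma_a=i\gamma_a$ and $\Gamma_m=1$. The $\Gamma_I$ are
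symmetric, and
$\bar\Gamma_I\Gamma_J+\bar\Gamma_J\Gamma_I=2\delta_{IJ}$. For complex vectors
we write $(w,w')=w_Iw'_I$, $\Gamma(w)=w_I\Gamma_I$ and
$\bar\Gamma(w)=w_I\bar\Gamma_I$. For $\psi\in\C^r$ we set
\begin{equation}
\rho=|\psi|^2,\qquad K_I=\psi^T\Gamma_I\psi .
\end{equation}
The Clifford relation gives
\begin{equation}
|\Gamma(w)\psi|^2+|\Gamma(\bar w)\psi|^2=2|w|^2\rho,\qquad
(\Gamma(\bar w)\psi)^\dagger\Gamma(w)\psi=(w,w)\rho .
\label{norms}
\end{equation}
For a real unit vector $f$ the matrix $\Gamma(f)$ is unitary. Hence
$|(K,f)|\le\rho$, with equality only if $\Gamma(f)\psi\propto\bar\psi$.

We use the following facts from the classification \cite{dwvp,dwvvp,dft}. The
scalar manifold is symmetric if and only if $(K,K)$ vanishes identically. This
happens for $r=0$, for $q=0$ with $\gamma_1=\pm1$, and for $r=2q$ with
$q=1,2,4,8$. Every non-symmetric model with $q\ge1$ has $r>2q$.

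\paragraph{The duality group.}
It is convenient to make the $SO(2,m)$ symmetry \cite{dwvvp,dft} manifest.
Write vectors of $E=\R^{2,m}$ as $v=(v_0,\vec v)\in\C\oplus\R^m$, with
\[
v\cdot v'=\re(\bar v_0v'_0)-(\vec v,\vec v\,').
\]
We denote by $e_0=1$, $e_1=i$ the basis of $\C$, and by $f_I$ that of $\R^m$.
Positive two-planes are oriented by projection to $\C$.

The two chiral spinors $\chi,\psi\in\C^r$ are exchanged by Clifford
multiplication,
\begin{equation}
v\chi=v_0\bar\chi+\bar\Gamma(\vec v)\chi,\qquad
v\psi=v_0\bar\psi-\Gamma(\vec v)\psi .
\end{equation}
This multiplication squares to $v^2$. It is self-adjoint for the symplectic
forms $\omega(\psi,\psi')=\im\psi^\dagger\psi'$ and
$\omega(\chi,\chi')=-\im\chi^\dagger\chi'$. Define $[\psi,\chi]\in E$ by
$v\cdot[\psi,\chi]=\omega(v\psi,\chi)$, that is
\begin{equation}
[\psi,\chi]=\left(i\psi^T\chi,\;-\im\psi^\dagger\bar\Gamma_I\chi\right).
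\end{equation}

A charge vector is a triple $x=(P,\psi,Q)$ with $P,Q\in E$. The symplectic
product is
\begin{equation}
\langle x,x'\rangle=P\cdot Q'-Q\cdot P'+2\omega(\psi,\psi').
\end{equation}
It is preserved by the group $G$ generated by the connected group
$Spin(2,m)$, the dilations $(P,Q)\to(tP,Q/t)$ with $t>0$, the shifts
$Q\to Q+aP$, and the transformations
\begin{equation}
T_\chi(P,\psi,Q)=\left(P,\;\psi+P\chi,\;Q+2[\psi,\chi]+[P\chi,\chi]\right).
\label{T}
\end{equation}
The product $T_\chi T_{\chi'}$ equals $T_{\chi+\chi'}$ up to a shift.

The holomorphic section of the model is
\begin{equation}
\Omega=T_\chi(X,0,\sigma X),\qquad X^2=0,\qquad\im\sigma<0,
\label{section}
\end{equation}
where $(\re X,\im X)$ is a positively oriented basis of a positive plane. Here
the real space of charges has been complexified, with an imaginary unit $\bi$
distinct from the $i$ used above.

To verify (\ref{section}), put $n=(e_0-f_m)/\sqrt2$,
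$n^*=(e_0+f_m)/\sqrt2$ and $X=n^*+h-\frac12h^2n$, with $h=h^0e_1+h^af_a$. A
spinor killed by $X$ acts trivially in (\ref{section}). After redefining
$\sigma$, we may therefore trade the real spinor $\chi$ for a complexified one
with $n\chi=0$. Then $\Omega=(X,\,n^*\chi+h\chi,\,Y)$, where
\[
n\cdot Y=\sigma,\qquad n^*\cdot Y=-F,\qquad
v\cdot Y=v^\mu\,\partial F/\partial h^\mu\quad(v\perp n,n^*),
\]
and $F=\frac12\sigma h^2+\omega(n^*\chi,h\chi)$. This is the function
(\ref{prep}), and $\Omega$ is its standard section.

By (\ref{section}), $G$ is transitive on the scalar manifold. Take as origin
$\Omega_0=(X_0,0,-\bi X_0)$, with $X_0=e_0+\bi e_1$. The covariant derivatives
of $\Omega$ there are spanned by the mutually orthogonal directions
\begin{equation}
(X_0,0,\bi X_0),\qquad(f_I,0,-\bi f_I),\qquad(0,X_0\chi,0).
\label{frame}
\end{equation}
Normalizing these vectors and pairing them with $x$, we find, up to constant
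phases, $u=(s,w,\psi)$ and
\begin{equation}
Z=\tfrac12(P_0-iQ_0),\qquad s=\tfrac12(P_0+iQ_0),\qquad
w=\tfrac1{\sqrt2}(\vec P-i\vec Q).
\label{central}
\end{equation}
At the point $g\Omega_0$ the same formulae hold for the dressed vector
$g^{-1}x$. A function of $(Z,u)$ is thus moduli-independent exactly when it is
$G$-invariant. Varying the moduli amounts to moving $x$ along its $G$-orbit in
\begin{equation}
V(x)=\tfrac12\left(|P_0|^2+|\vec P|^2+|Q_0|^2+|\vec Q|^2\right)+\rho .
\label{V}
\end{equation}

\paragraph{The invariant.}
The spinor charge defines an element $\mu$ of $so(2,m)$ by
$\mu v=[\psi,v\psi]$. In components,
\begin{equation}
(\mu v)_0=i\left(\rho v_0-(K,\vec v)\right),\qquad
(\mu v)_I=\im\left(\psi^\dagger\bar\Gamma_I\Gamma(\vec v)\psi
-v_0\bar K_I\right).
\label{mu}
\end{equation}
We associate with it the two numbers
\begin{equation}
\lambda_*=\inf_{v^2=1}(\mu v)^2,\qquad
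\lambda_0=\tfrac12\left[(\mu e_0)^2+(\mu e_1)^2\right]=\rho^2-\tfrac12|K|^2 .
\end{equation}

\begin{lemma}\label{pos}
One has $0\le\lambda_*\le\lambda_0$, and $(\mu v)^2\ge\lambda_*v^2$ for every
$v\in E$.
\end{lemma}

\noindent{\it Proof.}
The vector $\mu e_0=(i\rho,\im K)$ has non-negative square. By covariance and
continuity, $(\mu v)^2\ge0$ whenever $v^2\ge0$. Only the case $v^2=-1$ remains,
and it is an instance of Finsler's lemma \cite{fin}. Given $e^2=1$, there are
two null vectors $v+t_\pm e$, with $t_+>0$ and $t_+t_-=-1$. Add the
inequalities for these two vectors with weights $|t_-|$ and $t_+$. The result
is $(\mu v)^2+(\mu e)^2\ge0$, and so $(\mu v)^2\ge-\lambda_*$. $\Box$

\medskip
The invariant is
\begin{equation}
\boxed{\;I=\Delta-2\,Q\cdot\mu P+\lambda,\qquad
\Delta=P^2Q^2-(P\cdot Q)^2,\;}
\label{I}
\end{equation}
where
\begin{equation}
\lambda=\begin{cases}
(\mu P)^2/P^2&\text{if }P^2\neq0,\\
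\lambda_*&\text{if }P^2=(\mu P)^2=0,\\
\infty&\text{if }P^2=0,\ (\mu P)^2>0 .
\end{cases}
\label{lambda}
\end{equation}

We first prove invariance for $P^2\neq0$. The transformation (\ref{T}) with
$\chi=-P\psi/P^2$ takes $x$ to $(P,0,\hat Q)$, where
\begin{equation}
\hat Q=Q-\mu P/P^2,\qquad I=P^2\hat Q^2-(P\cdot\hat Q)^2 .
\label{hatQ}
\end{equation}
Under $G$ the pair $(P,\hat Q)$ changes only by rotations, dilations and
shifts. These preserve its Gram determinant $I$.

It follows that the polynomial $J=P^2(\Delta-2Q\cdot\mu P)+(\mu P)^2$
transforms with the same factor as $P^2$. The three cases of (\ref{lambda}) are
therefore invariant.

Now let $P\neq0$ and $P^2=(\mu P)^2=0$. Freeze $\lambda_*$ at its value at this
point and consider $(\mu P)^2-\lambda_*P^2$. By Lemma \ref{pos} this function
has a minimum here in $P$ and in $\psi$ separately, so its differential
vanishes. Thus $dJ=I\,d(P^2)$ with $d(P^2)\neq0$, and $I$ is again invariant.
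Finally, for $P=0$ we have $I=\lambda_*$, and only $Spin(2,m)$ acts on $\psi$.

To express $I$ through the central charges, insert (\ref{central}):
\begin{align}
\Delta&=\left(|Z|^2+|s|^2-|w|^2\right)^2-\left|2Z\bar s-(w,w)\right|^2,
\label{Delta}\\
Q\cdot\mu P&=\left|Z\bar\psi-\tfrac1{\sqrt2}\Gamma(w)\psi\right|^2
-\left|s\bar\psi-\tfrac1{\sqrt2}\Gamma(\bar w)\psi\right|^2 .
\label{QmuP}
\end{align}
The first line has the form of the $N=4$ invariant of \cite{adf}. Introduce the
cubic form
\[
C(u)=\tfrac12s\,(w,w)+\tfrac1{2\sqrt2}(w,K).
\]
Its gradient satisfies
\[
4|\partial C|^2=|(w,w)|^2+4|s|^2|w|^2+2\sqrt2\re\left[\bar s(\bar w,K)\right]
+\tfrac12|K|^2+2|\Gamma(w)\psi|^2 .
\]
Expanding (\ref{Delta}) and (\ref{QmuP}) with the help of (\ref{norms}), we
obtain
\begin{equation}
\boxed{\;I=I_0+\lambda-\lambda_0,\qquad
I_0=\left(|Z|^2-|u|^2\right)^2-4|\partial C|^2+8\re(\bar ZC).\;}
\label{Icentral}
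\end{equation}
Here $\lambda$ is computed from (\ref{mu}) and (\ref{lambda}) with
$P=(Z+s,\sqrt2\re w)$. The polynomial $I_0$ is the quartic of \cite{cfmz,fmy},
and the term $\lambda-\lambda_0$ cancels its dependence on the moduli.

The charges with $P^2\neq0$ and $I\neq0$ fall into five open families,
according to the plane spanned by $(P,\hat Q)$. The last column anticipates the
type of their critical points.
\begin{center}
\begin{tabular}{c|c|c|l|l}
&$P^2$&$I$&plane $(P,\hat Q)$&critical points\\\hline
$\cO_1$&$+$&$+$&positive, positively oriented&BPS\\
$\cO_2$&$+$&$+$&positive, negatively oriented&non-BPS, $Z=0$\\
$\cO_3$&$-$&$+$&negative (only for $m\ge2$)&non-BPS, $Z=0$\\
$\cO_4$&$+$&$-$&Lorentzian&non-BPS, $Z\neq0$\\
$\cO_5$&$-$&$-$&Lorentzian&non-BPS, $Z\neq0$
\end{tabular}
\end{center}

\begin{theorem}
Let $x\neq0$ be a charge vector of any model $L(q,k,\dot k)$.
\begin{enumerate}
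\item[(i)] At every critical point of $V$ the entropy is
$S=\pi\sqrt{|I(x)|}$.
\item[(ii)] If $P\neq0$, a critical point exists if and only if $I$ is finite
and non-zero. If $P=0$, one exists if and only if $\psi\neq0$ and $\mu$
preserves a positive two-plane.
\item[(iii)] Let $I$ be finite and $x\notin\cO_2\cup\cO_5$. Then
$V\ge\sqrt{|I|}$ on the whole moduli space, so every critical point is a global
minimum. In the symmetric models this holds for all $x$.
\item[(iv)] Let the model be non-symmetric and $x\in\cO_2\cup\cO_5$. Then no
critical point is a local minimum, and $\inf V=0$.
\end{enumerate}
\end{theorem}

We prove (i) in the rest of this section, (ii) in Section 3, and (iii) and (iv)
in Section 4.

\paragraph{The value at the critical points.}
The compact subgroup of $G$ preserves (\ref{V}). The boosts act, with a
parameter $b\in\C^m$, as
\[
\delta v_0=(b,\vec v),\qquad\delta\vec v=\re(\bar bv_0),\qquad
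\delta\psi=\tfrac12\bar\Gamma(b)\bar\psi .
\]
Stationarity under dilations and shifts says that $P$ and $Q$ are orthogonal
and of equal length in the Euclidean metric of $\C\oplus\R^m$. The boosts give
$2(P_0\vec P+Q_0\vec Q)+K=0$. The $T_\chi$ give
$(P_0-iQ_0)\bar\psi+\Gamma(\vec P-i\vec Q)\psi=0$. In terms of
(\ref{central}), these three conditions read
\begin{align}
Z\bar s+\tfrac12(w,w)&=0,\label{a}\\
Z\bar w+sw+\tfrac1{2\sqrt2}K&=0,\label{b}\\
Z\bar\psi+\tfrac1{\sqrt2}\Gamma(w)\psi&=0 .\label{c}
\end{align}
Together they say $Z\bar u+\partial C=0$. Up to normalization, they are the
attractor equations of \cite{dft}.

We need the following consequences, which were derived there. Suppose $Z\neq0$
and $u\neq0$. Apply $\bar\Gamma(w)$ to (\ref{c}), and use first (\ref{a}) and
then (\ref{b}):
\begin{equation}
\Gamma(w)\psi=-\sqrt2Z\bar\psi,\qquad
\Gamma(\bar w)\psi=\sqrt2s\bar\psi,\qquad\Gamma(K)\psi=0 .
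\label{cons}
\end{equation}
Contracting (\ref{b}) with $w$ and (\ref{c}) with $\psi$ gives
$|w|^2=2|s|^2+\rho/2$. We also have $|w|^2=|Z|^2+|s|^2$. For $\psi\neq0$ this
follows from (\ref{norms}), and for $\psi=0$ it holds because (\ref{b}) forces
$|Z|=|s|$. Hence
\begin{equation}
|Z|^2=|s|^2+\rho/2,\qquad|u|^2=3|Z|^2 .
\label{sumrule}
\end{equation}

At any critical point $|\partial C|=|Z||u|$ and $3C=-Z|u|^2$. Thus $I_0=V^2$ if
$u=0$ or $Z=0$. In the remaining case
\[
I_0=(4-12-8)|Z|^4=-V^2 .
\]
To prove (i) it is now enough to show that $\lambda=\lambda_0$ at critical
points.

\begin{lemma}\label{four}
Let $\psi\neq0$ and $\Gamma(\nu)\psi=0$ with $|\nu|^2=2$. Then $(\nu,\nu)=0$,
and $K=\kappa\nu$ with $|\kappa|\le\rho$. Let
$E_\nu={\rm span}(e_0,e_1,\re\nu,\im\nu)$, with complex coordinates $v_0$ and
$v_1=(\nu,\vec v)$, so that $v^2=|v_0|^2-|v_1|^2$. Then $\mu$ preserves
$E_\nu$, and on it
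\begin{equation}
\mu(v_0,v_1)=i\,(\rho v_0-\kappa v_1,\;\bar\kappa v_0-\rho v_1),\qquad
\mu^2=-\lambda_0 .
\label{mu4}
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Eq. (\ref{norms}) gives $(\nu,\nu)=0$. The Clifford relation gives
$\bar\Gamma(\nu)\Gamma_I\psi=2\nu_I\psi$. So the expression
$\psi^T\Gamma_J\bar\Gamma(\nu)\Gamma_I\psi$, which is symmetric in $I,J$,
equals $2\nu_IK_J$. Hence $K=\kappa\nu$, with $\kappa=(K,\re\nu)$. On $E_\nu$ we
have $\Gamma(\vec v)\psi=\frac12v_1\Gamma(\bar\nu)\psi$, and
$\psi^\dagger\bar\Gamma_I\Gamma(\bar\nu)\psi=2\rho\bar\nu_I$. Inserting these in
(\ref{mu}) gives (\ref{mu4}), since $\lambda_0=\rho^2-|\kappa|^2$. $\Box$

\medskip
For $\psi=0$ there is nothing to prove. A critical point with $\psi\neq0$ is of
one of three kinds.
\begin{itemize}
\item $Z=0$ and $w=0$. Then $K=0$, $P\in\C$, and $\mu$ acts on $\C$ as $i\rho$.
\item $Z=0$ and $w\neq0$. By (\ref{c}), Lemma \ref{four} applies with
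$\nu\propto w$, and $P,Q\in E_\nu$.
\item $Z\neq0$. Then $|Z|\neq|s|$ by (\ref{sumrule}), so (\ref{b}) and its
conjugate express $w\neq0$ as a combination of $K$ and $\bar K$. By
(\ref{cons}), Lemma \ref{four} applies with $\nu\propto K$, and $P,Q\in E_\nu$.
\end{itemize}
In each case $\mu^2=-\lambda_0$ on $P$ and on $\C$. The first fact gives
$(\mu P)^2=\lambda_0P^2$. The second, with Lemma \ref{pos}, gives
\begin{equation}
(\mu v)^2=\lambda_0|v_0|^2+(\mu\vec v)^2
\ge\lambda_0|v_0|^2-\lambda_*|\vec v|^2\ge\lambda_0v^2 ,
\label{equal}
\end{equation}
so that $\lambda_*=\lambda_0$. Therefore $\lambda=\lambda_0$, whether or not
$P^2$ vanishes. This proves (i).

In a symmetric model the gradient of $(K,K)$ vanishes, so $\Gamma(K)\psi=0$ for
all $\psi$. The same argument then gives $\mu^2=-\lambda_0=-\lambda_*$ on $\C$.
By covariance this holds on every positive vector, and hence on all of $E$.
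Thus $\lambda=\lambda_0\ge0$ identically, and $I$ reduces to the known
polynomial $I_0$.

\section{Charge orbits and existence of horizons}

By (i), a critical point requires $I$ to be finite and non-zero. We now look
for a solution of (\ref{a})--(\ref{c}) on the orbit of such a charge.

\paragraph{The case $P^2\neq0$.}
By (\ref{hatQ}) we may take $\psi=0$, and then $P,Q$ span a non-degenerate
plane. Since $Spin(2,m)$ is transitive on positive two-planes, this plane can
be moved to the sum of a subspace of $\C$ and a subspace of $\R^m$. A shift and
a dilation make $P,Q$ orthogonal and of equal length in the Euclidean metric.
Then $P\otimes P+Q\otimes Q$ is proportional to the Euclidean projector on the
plane. Hence $P_0\vec P+Q_0\vec Q=0$, and the point is critical.

\paragraph{The case $P^2=0$, $P\neq0$.}
Take $P=e_0+f$ with $f$ a unit vector of $\R^m$, and put $P^*=e_0-f$. Applying
$T_\chi$ with $\chi=-P^*\psi/4$, we reach $P^*\psi=0$. If now $\psi=0$, then
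$\Delta=I\neq0$ and the previous argument applies.

Otherwise $\Gamma(f)\psi=-\bar\psi$. So $(K,f)=-\rho$, and the components of
$K$ orthogonal to $f$ are imaginary. The vector $\mu P=2(i\rho,\im K)$ is null,
because $I$ is finite. Hence there is a unit vector $f'\perp f$ with
\begin{equation}
K=-\rho(f-if'),\qquad\Gamma(f')\psi=i\bar\psi .
\label{nullK}
\end{equation}
In particular $\lambda_*=\lambda_0=0$. With $\ell=e_1+f'$ and $\ell^*=e_1-f'$,
we have
\[
\ell\psi=0,\qquad\mu P=2\rho\ell,\qquad I=-(P\cdot Q)^2-4\rho\,Q\cdot\ell .
\]

Apply the element $1+tP\ell^*$ of $Spin(2,m)$, followed by $T_\chi$ with
$\chi=-t\ell^*\psi$. This fixes $P$ and $\psi$, and changes $P\cdot Q$ by
$2t\,\ell^*\cdot\mu P=8t\rho$. We may thus set $P\cdot Q=0$.

The $T_\chi$ with $\chi=P\psi'$ also fix $P$ and $\psi$. They translate $Q$ by
an arbitrary vector orthogonal to $\{v:Pv\psi=0\}$. This space is spanned by
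$P$, $P^*$ and $\ell$. Indeed, for $v\perp P,P^*$ the condition means
$v\psi=0$, which gives $v^2=v\cdot\ell=0$ in a Lorentzian space. Together with
the shifts, we can therefore add to $Q$ any vector orthogonal to $P$ and
$\ell$. This brings $Q$ to a multiple of $\ell^*$, which is non-zero since
$I\neq0$.

A boost in the plane $(e_0,f)$ fixes $\ell^*$, and rescales $P$ and $\rho$
inversely. Combining it with a dilation, we arrive at
\[
P=a(e_0+f),\qquad Q=\pm a\ell^*,\qquad\rho=2a^2 .
\]
Then $Z=a(1\pm1)/2$, $s=a(1\mp1)/2$ and $w=a(f\pm if')/\sqrt2$. By
(\ref{nullK}), these values solve (\ref{a})--(\ref{c}).

\paragraph{The case $P=0$.}
A critical point has $Q=0$ and $K=0$, so $\mu$ preserves $\C$. Conversely,
suppose that $\psi\neq0$ and that $\mu$ preserves a positive plane. Move this
plane to $\C$, so that $K=0$. Contracting the equation $v\psi=0$ with $\psi$
gives $v_0=0$, and then $v=0$. The map $\chi\mapsto[\psi,\chi]$ is therefore
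onto, and some $T_\chi$ sets $Q=0$. The resulting point is critical. This
completes the proof of (ii).

\medskip
On this last branch $I$ need not be rational. In $L(0,k,\dot k)$, split
$\psi=(\xi,\dot\xi)$ along the eigenspaces of $\gamma_1$. The two $SL(2,\R)$
factors of $Spin(2,2)$ act separately on $\xi$ and $\dot\xi$, and $K=0$ means
$\xi^T\xi=\dot\xi^T\dot\xi=0$. When both radicands below are positive, the
entropy is therefore
\begin{equation}
S=\pi\sqrt{|\xi|^4-|\xi^T\xi|^2}
+\pi\sqrt{|\dot\xi|^4-|\dot\xi^T\dot\xi|^2}.
\end{equation}

\section{Entropy bounds and stability}

\paragraph{The bounds.}
Part (iii) follows from three inequalities.

First, $3|C|\le|u||\partial C|$ by Euler's identity. Hence
\begin{equation}
V^2-I_0=4|Z|^2|u|^2+4|\partial C|^2-8\re(\bar ZC)\ge0 .
\end{equation}
If $P^2\le0$ and $I$ is finite, Lemma \ref{pos} gives $\lambda\le\lambda_0$,
and so $I\le V^2$.

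Second, put $a=|Z|$ and $b=|s|$. Define $c,d\ge0$ by
$|\Gamma(w)\psi|^2=2c^2\rho$ and $|\Gamma(\bar w)\psi|^2=2d^2\rho$; for
$\psi=0$ take $c=d=|w|/\sqrt2$. By (\ref{norms}), $c^2+d^2=|w|^2$ and
$|(w,w)|\le2cd$. Let
\[
A=(a+c)^2-(b-d)^2,\qquad B=(b+d)^2-(a-c)^2 .
\]
Eqs. (\ref{Delta}) and (\ref{QmuP}) give
\[
-\Delta\le4(ab+cd)^2-(a^2+b^2-c^2-d^2)^2=AB,\qquad Q\cdot\mu P\le\rho A .
\]
If $P^2\ge0$ then $\lambda\ge0$. Since $A+B=4(ac+bd)$, we obtain
\begin{equation}
-I\le A(B+2\rho)\le(2ac+2bd+\rho)^2\le V^2 .
\end{equation}
These two inequalities cover $\cO_3$, $\cO_4$ and the cone $P^2=0$. In a
symmetric model $\lambda=\lambda_0\ge0$, so they cover all charges.

Third, let $x\in\cO_1$, and project $Q$ and $\hat Q$ on the Lorentzian space
$P^\perp$. In a frame where $P$ is a positive multiple of $e_0$, the vector
$\hat Q_\perp$ is timelike and $\mu P$ is causal or zero. Both point to the
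side of $e_1$. By (\ref{hatQ}) it follows that $Q_\perp^2\ge\hat Q_\perp^2$.
Therefore
\begin{equation}
I\le\Delta\le\left(|Z|^2+|s|^2-|w|^2\right)^2\le V^2 .
\end{equation}
This proves (iii).

On $\cO_1$, equality requires $\psi=w=0$ and $Zs=0$, and the orientation then
gives $s=0$. Conversely, $u=0$ implies $x\in\cO_1$. Together with the sign of
$I$ found in Section 2, this justifies the last column of the table.

\paragraph{The infimum on $\cO_2$ and $\cO_5$.}
From now on the model is non-symmetric. For every unit vector $f\in\R^m$ there
is then a unit spinor $\eta$ with $K(\eta)=-if$.

To find it, take a real $\psi$ for which
$(K,K)=(\psi^T\psi)^2-\sum_a(\psi^T\gamma_a\psi)^2$ is non-zero. If the vector
$\psi^T\gamma_a\psi$ does not vanish, let $\gamma$ be the gamma matrix along
it. The components of $\psi$ with $\gamma=\pm1$ are both non-zero, and
rescaling them to equal length makes all the $\psi^T\gamma_a\psi$ vanish. Then
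$K\propto f_m$. A rotation, a phase and a normalization give $\eta$. For this
spinor (\ref{mu}) becomes
\begin{equation}
\mu e_0=e_1-f,\qquad\mu e_1=\mu f=-e_0 .
\label{mueta}
\end{equation}

Consider $x_\epsilon=(e_1+(1-\epsilon)f,\,\eta,\,0)$. As $\epsilon\to0^\pm$,
$V$ stays bounded while $I\to\pm\infty$. These charges lie in $\cO_2$ for small
$\epsilon>0$, and in $\cO_5$ for small $\epsilon<0$.

By (\ref{hatQ}), $G$ reduces any charge in these families to an orthogonal pair
$(P,\hat Q)$ with $P^2=\pm1$. So each level set of $I$ in either family is one
$G$-orbit, up to the sign of $x$. Rescaling $x_\epsilon$ to a given level set
shows that $\inf V=0$ there.

These orbits thus accumulate at $x=0$. Consequently a non-symmetric model has
no non-constant polynomial U-invariant.

It remains to exclude local minima. The orbits are locally the level sets of
$I$, and $V-\sqrt{|I|}$ is homogeneous. By (i), it is enough to show that
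$V<\sqrt{|I|}$ at points arbitrarily close to each critical point.

\paragraph{The family $\cO_5$ with $\psi=0$.}
Here $Z\neq0$, $w\neq0$ and $P_0\vec P+Q_0\vec Q=0$. After a rotation and a
rescaling, $P$ and $Q$ form a Euclidean orthonormal basis of a plane
$(e_0,f)$. Choosing the sign of $f$ suitably, the critical point is the value
at $t=\alpha=0$ of
\[
P=\cos\varphi\,e_0+\sin\varphi\,f_\alpha,\qquad
Q=-\sin\varphi\,e_0+\cos\varphi\,f_\alpha,\qquad\psi=\sqrt t\,\eta,
\]
where $f_\alpha=\cos\alpha\,f+\sin\alpha\,e_1$. At that point
$P^2=\cos2\varphi<0$. Along the family $V=1+t$, and (\ref{mueta}) gives
\[
I=-\cos2\alpha-2t(\cos\alpha+\sin\alpha)
+t^2\sin^2\varphi\,(\cos\alpha+\sin\alpha)^2/P^2 .
\]
With $\alpha=t/2$ and small $t>0$,
\begin{equation}
V^2+I=\frac{t^2}{2\cos2\varphi}+O(t^3)<0 .
\end{equation}
This is a quartic instability, of the kind considered in \cite{ntt}.

\paragraph{The family $\cO_5$ with $\psi\neq0$.}
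We use Lemma \ref{four} with $\nu\propto K$, which requires $q\ge0$. Consider
the complex space
\[
{\cal D}=\{\zeta\in\C^r:\ \Gamma(\bar\nu)\zeta=0,\
\psi^T\Gamma_I\zeta=0\ \text{for all }I\}.
\]
Only the $q$ values of $I$ orthogonal to $\nu$ and $\bar\nu$ impose further
conditions on $\ker\Gamma(\bar\nu)$. This kernel has dimension $r/2>q$ for
$q\ge1$, and dimension $k>0$ or $\dot k>0$ for $q=0$. Hence ${\cal D}\neq0$.

By (\ref{cons}), $\psi^\dagger$ is proportional to $\psi^T\Gamma(\bar\nu)$.
Moving $\Gamma(\bar\nu)$ to the right, we find
$\psi^\dagger\bar\Gamma_I\Gamma_J\zeta=0$ for $\zeta\in\cal D$. Thus $\rho$ and
$\mu$ contain no cross terms between $\psi$ and $\zeta$.

The same identity shows that the antilinear involution
$\zeta\to\bar\Gamma(\re\nu)\bar\zeta$, which preserves $\ker\Gamma(\bar\nu)$,
also preserves $\cal D$. A unit fixed vector has $K(\zeta)=\bar\nu$.
Multiplying it by a phase, we get $K(\zeta)=\kappa'\bar\nu$ for any
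$|\kappa'|=1$. Lemma \ref{four} applied to $\zeta$ and $\bar\nu$ then gives
\[
\mu_\zeta(v_0,v_1)=i\,(v_0-\kappa'\bar v_1,\;v_1-\kappa'\bar v_0).
\]

Put $\tau=\hat Q\cdot iP$, where $iP=(iP_0,iP_1)$. By (\ref{hatQ}),
\[
|\hat Q_0P_1-\hat Q_1P_0|^2=\tau^2-I=\tau^2+V^2 .
\]
A suitable phase $\kappa'$ therefore gives
$\hat Q\cdot\mu_\zeta P=\tau+\sqrt{\tau^2+V^2}$. Under
$\psi\to\psi+\sqrt t\,\zeta$, the potential increases by $t$ and $I$ changes by
$-2t\,\hat Q\cdot\mu_\zeta P+O(t^2)$. So $V^2+I$ changes from zero to
\begin{equation}
2t\left(V-\tau-\sqrt{\tau^2+V^2}\right)+O(t^2).
\label{tachyon}
\end{equation}

We claim that $\tau>0$. From (\ref{cons}) and (\ref{norms}) we have
$|(\nu,w)|^2=2|Z|^2$ and $|(\nu,\bar w)|^2=2|s|^2$. Hence
\[
Q\cdot iP=|Z|^2-|s|^2-\tfrac12\left(|(\nu,w)|^2-|(\nu,\bar w)|^2\right)=0 .
\]
On the other hand, (\ref{mu4}) gives
\[
\mu P\cdot iP=\rho\left(|P_0|^2+|P_1|^2\right)-2\re(\kappa\bar P_0P_1)
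\ge\rho\left(|P_0|-|P_1|\right)^2>0 .
\]
Since $P^2<0$, we find $\tau=-(\mu P\cdot iP)/P^2>0$. Then (\ref{tachyon}) is
negative for small $t$, and the critical point has a tachyon.

\paragraph{The family $\cO_2$.}
Here we parametrize the charges as in the BPS attractor equations
\cite{fks,shm}, but on another part of the same Lagrangian cone. Let $\cal L$
be the set of vectors (\ref{section}) with $\im\sigma>0$. By (\ref{hatQ}), the
map $y\to\re y$ sends $\cal L$ onto $\cO_2$, and
\[
\sqrt{I(\re y)}=\tfrac12\im\sigma\;X\cdot\bar X=H(y),\qquad
H(y)=\tfrac{\bi}4\langle y,\bar y\rangle .
\]
At $(X_0,0,\bi X_0)$ the Hermitian form $H$ is positive on the tangent
directions $(X_0,0,\bi X_0)$ and $(0,X_0\chi,0)$. It is negative on
$(X_0,0,-\bi X_0)$ and $(f_I,0,\bi f_I)$. By homogeneity, $H$ has signature
$(r+1,m+1)$ on every tangent space $\cal T$ of $\cal L$. As $\cal T$ is
Lagrangian, ${\cal T}\cap\bar{\cal T}=0$. So $\re$ is a local diffeomorphism.

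Let $U_A$ be the $H$-orthonormal basis formed from $\bar\Omega_0$ and the
vectors (\ref{frame}). Write $y=\alpha_AU_A+\beta_A\bar U_A$. Then
$H=|\alpha|^2-|\beta|^2$ and $V(\re y)=|\alpha+\bar\beta|^2$, so that
\begin{equation}
V-\sqrt I=2|\beta|^2+2\re\phi,\qquad\phi=(\alpha,\beta).
\label{excess}
\end{equation}
Because $\cal L$ is a Lagrangian cone, $d\phi=2(\beta,d\alpha)$ on it.

At a critical point the differential of (\ref{excess}) vanishes. This means
that $(\bar\beta,d\beta)+(\beta,d\alpha)=0$ on $\cal T$. The imaginary vector
$\bar\beta_AU_A-\beta_A\bar U_A$ is thus symplectically orthogonal to $\cal T$.
It therefore lies in ${\cal T}\cap\bar{\cal T}$, and $\beta=0$.

Suppose that this point is a local minimum. By Takagi's factorization of
symmetric matrices, after a unitary change of the $U_A$ the space $\cal T$ is
spanned by the vectors $\cos\theta_A\,U_A+\sin\theta_A\,\bar U_A$, with
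$0\le\theta_A\le\pi/2$. By the signature of $H$, exactly $r+1$ of the angles
are smaller than $\pi/4$. We mark these indices with a prime and the others
with two primes.

Along $\bi$ times the $A$-th vector, the quadratic term of (\ref{excess}) is
$2\sin\theta_A(\sin\theta_A-\cos\theta_A)$. It cannot be negative, so all the
primed angles vanish.

Now $(\alpha',\beta'')$ are local holomorphic coordinates on $\cal L$. On the
slice $\beta''=0$ we have $2\beta'=\partial\phi/\partial\alpha'$, and
\[
V-\sqrt I=\tfrac12|\partial\phi|^2+2\re\phi .
\]
Since the primed angles vanish, $\phi$ vanishes at the critical point to some
order $p\ge3$. If $p$ were finite, the second term would take negative values
of order $p$, while the first is of order $2p-2>p$. Hence $\phi\equiv0$. The
slice then gives a manifold of local minima, and so of critical points, of real
dimension $2r+2$.

However, a critical point in $\cO_2$ has $Z=0$, $(w,w)=0$ and
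$P^2=|s|^2-|w|^2>0$. By (\ref{b}) it lies on the graph $w=-K/(2\sqrt2s)$ over
the variables $(s,\psi)$, which also has real dimension $2r+2$. The critical
points would thus fill an open part of this graph. Then $(K,K)$ would vanish on
an open set, and hence identically. This is impossible in a non-symmetric
model, and the proof of the theorem is complete.

\medskip
As an illustration, consider non-BPS charges with $\psi=0$ in the special
coordinates of (\ref{prep}). A D0--D4 charge with $I<0$ and timelike magnetic
vector $p^\mu$ lies in $\cO_4$. A D0--D6 charge lies on the cone $P^2=0$. All
the critical points of these two systems are global minima. A D2--D6 charge
with $I<0$ and timelike electric vector $q_\mu$ lies in $\cO_5$. In every
non-symmetric model it has horizons of entropy $\pi\sqrt{-I}$, but none of them
is a minimum of the potential.

\end{document}
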